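# Monotone cyclic feedback systems with delay are generically Morse–Smale

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Fix $N\ge0$ and $\delta=\pm1$. We study the delay systems of Mallet-Paret and Sell,

$$\dot x^i(t)=F^i\big(x^{i-1}(t),x^i(t),x^{i+1}(t)\big),\quad 0\le i\le N,\qquad x^{N+1}(t):=x^0(t-1),\tag{1}$$

where $F^0$ has no argument $x^{-1}$. Let $\mathcal F$ be the set of $C^1$ nonlinearities with

$$\frac{\partial F^i}{\partial x^{i-1}}\ge0\ \ (i\ge1),\qquad \frac{\partial F^i}{\partial x^{i+1}}>0\ \ (i<N),\qquad \delta\frac{\partial F^N}{\partial x^{N+1}}>0.$$

We give $\mathcal F$ the compact-open $C^1$ topology. The case $N=0$ is the scalar equation $\dot x=F(x(t),x(t-1))$ with monotone feedback, which includes Wright's equation. Every unidirectional ring with nonvanishing coupling derivatives and positive total delay reduces to (1) by time shifts, a rescaling of time, and sign changes.

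We prove that the typical system (1) is Morse–Smale. This remains true in the much smaller class $\dot x=-\nu x(t)+f(x(t-1))$ with $\nu$ fixed.

### Previous results

References are from memory, and the claims of novelty are relative to the literature I recall.

* For cyclic systems **without delay**, transversality results are due to Fusco–Oliva and Wang–Zhou. Generic Morse–Smale theorems are due to Percie du Sert for positive feedback and to the source paper, Cheng–Zhou [CZ], for negative feedback. Czaja–Rocha and Joly–Raugel proved the analogues for parabolic equations on the circle, following Henry and Angenent on the interval.
* For (1), Mallet-Paret and Sell [MS1, MS2] established the discrete Lyapunov function, Floquet theory, and the Poincaré–Bendixson theorem. Morse decompositions for subclasses are due to Mallet-Paret, Polner, and Garab.
* Mallet-Paret [M] proved generic hyperbolicity of periodic orbits for general retarded equations and for $\dot x=F(x(t),x(t-1))$. The corresponding question for $\dot x=f(x(t-1))$ is recorded as open in [HMO, Ch. 4].
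* For scalar monotone feedback, I recall transversality results, hyperbolicity criteria, and continuation in the delay from López-Nieto's thesis (Berlin, 2023) and related papers. I therefore claim no novelty for Theorems A and B when $N=0$.

### Definitions

The state is $x_t=(x^0(t+\cdot),x^1(t),\dots,x^N(t))\in X:=C[-1,0]\times\mathbb R^N$, and $\Phi_t$ is the semiflow. A *critical element* is an equilibrium or a nonconstant periodic orbit. For a hyperbolic critical element $\gamma$, let $\iota(\gamma)$ be its Morse index and put $u(\gamma)=\dim W^u(\gamma)$. Thus $u=\iota$ for equilibria and $u=\iota+1$ for periodic orbits. The *rank* of $\gamma$ is $\iota(\gamma)+u(\gamma)$.

A *connection* is a noncritical entire solution tending to critical elements $\gamma^\pm$ as $t\to\pm\infty$, possibly with $\gamma^-=\gamma^+$. It is *transverse* if $W^u(\gamma^-)$ and $W^s_{\rm loc}(\gamma^+)$ meet transversely along it.

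Put $\mathbb J=\{0,2,4,\dots\}$ if $\delta=1$, and $\mathbb J=\{1,3,5,\dots\}$ if $\delta=-1$. A connection is *exceptional* if it joins hyperbolic equilibria with the same index $J\in\mathbb J$.

Let $A_R(F)$ be the compact set of states of entire solutions with $\sup_{t,i}|x^i(t)|\le R$. Write $F\in\mathcal M_R$ if:

1. $A_R(F)$ contains finitely many critical elements, all hyperbolic;
2. their union is the nonwandering set of the flow on $A_R(F)$;
3. every other orbit in $A_R(F)$ is a transverse connection.

When $A_R(F)$ is the global attractor, this is the usual **Morse–Smale property** [HMO].

### Results

**Theorem A.** For every connection between hyperbolic critical elements, there is $J\in\mathbb J$ with
$$\iota(\gamma^+)\le u(\gamma^+)\le J\le\iota(\gamma^-)\le u(\gamma^-).\tag{2}$$
The connection is transverse if and only if it is not exceptional. In that case $\gamma^+$ has smaller rank than $\gamma^-$.

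**Theorem B.** $F\in\mathcal M_R$ if and only if all critical elements in $A_R(F)$ are hyperbolic and $A_R(F)$ contains no exceptional connection. The set $\mathcal M_R$ is open in $\mathcal F$.

Fix an integer $q\ge2$. Let $\mathcal D$ be the separable Banach space of pairs $\mu=(g,h)$ of $C^q$ functions of one variable supported in $[-R-1,R+1]$. **If $N=0$, we require $g=0$.** Define $F^\mu$ by adding $g(x^0)$ to $F^0$ and $h(x^{N+1})$ to $F^N$.

**Theorem C (main theorem).** Let $F\in\mathcal F$ satisfy
$$\inf\{\delta\,\partial F^N/\partial x^{N+1}:\ |x^{N+1}|\le R+1\}>0.\tag{3}$$
Let $\mathcal P\subset\mathcal D$ be an open ball about $0$ so small that $F^\mu\in\mathcal F$ on $\mathcal P$. Then $F^\mu\in\mathcal M_R$ for an open dense set of $\mu\in\mathcal P$.

**Corollary D.** Let $1\le r\le\infty$.

**(a)** In $\mathcal F\cap C^r$ with the compact-open $C^r$ topology, a generic $F$ belongs to every $\mathcal M_R$. For fixed $R$, Morse–Smale systems are open and dense among those $F$ that satisfy, for some $\kappa>0$ and all $i$,
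$$\operatorname{sgn}(x^i)F^i\le-\kappa\quad\text{whenever }|x^i|\ge\max\{R,|x^{i-1}|,|x^{i+1}|\}.\tag{4}$$

**(b)** Fix $\nu\in\mathbb R$. For generic $f\in C^r(\mathbb R)$ with $\delta f'>0$, in the compact-open or Whitney topology, the equation
$$\dot x(t)=-\nu x(t)+f(x(t-1))$$
belongs to every $\mathcal M_R$. Morse–Smale equations are Whitney open and dense in each of these subclasses:

* $\nu>0$ and $f$ is bounded;
* $\nu=0$, $f'<0$, and $f$ is bounded above and has a zero (Wright type).

Taking $\nu=0$ answers the question in [HMO] for scalar monotone feedback, with a conclusion stronger than hyperbolicity. I make no claim for nonmonotone $f$.

### Method

The strategy comes from [CZ] and its predecessors. An integer-valued Lyapunov function forces transversality, and it also makes orbits project injectively to a plane, so that perturbations can be localized.

Two obstacles are new. In infinite dimensions, solutions may decay superexponentially. More seriously, a function of one variable cannot be localized on an arc of a periodic orbit, because intermediate values are attained at least twice. Section 6 overcomes this by concentrating the perturbation at turning points and applying the Lyapunov function to the adjoint equation.

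## 2. Quoted results

Differences of solutions of (1), and solutions of its variational equations, satisfy systems

$$\dot y^i=c_i(t)y^{i-1}+a_i(t)y^i+b_i(t)y^{i+1},\qquad y^{N+1}(t)=y^0(t-1),\tag{5}$$

with continuous coefficients, $c_0=0$, $c_i\ge0$, $b_i>0$ for $i<N$, and $\delta b_N>0$. If $y_t=0$, solving successively for $y^1,\dots,y^{N+1}$ shows that $y$ also vanishes at earlier times. Hence $\Phi_t$ and $D\Phi_t$ are injective, and $\Phi_t$ is a flow on $A_R$.

View $\varphi\in X\setminus\{0\}$ as a function on the ordered set $[-1,0]\cup\{1,\dots,N\}$. Let $V(\varphi)$ be the least element of $\mathbb J\cup\{\infty\}$ that is at least the number of sign changes of $\varphi$. Call $\varphi$ *regular* if it is $C^1$ and $V$ is finite and constant on a $C^1$ neighborhood of it.

The following results are from [MS1, MS2].

**(V1)** $V$ is lower semicontinuous. It is nonincreasing along nonzero solutions of (5).

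**(V2)** There is a constant $L$ with the following property. If $V(y_s)$ is finite and constant on $[t-L,t]$, then $y_t$ is regular and $(y^i(t),y^{i+1}(t))\ne(0,0)$ for $0\le i\le N$.

**(Fl)** A $T$-periodic system (5) has infinitely many nonzero Floquet multipliers $\lambda_1,\lambda_2,\dots$, listed by decreasing modulus with multiplicity. Their exponents $\chi_k=T^{-1}\log|\lambda_k|$ satisfy $\chi_k>\chi_{k+1}$ whenever $k\notin\mathbb J$. For $J\in\mathbb J$, let $E_J$ be the real generalized eigenspace of $\lambda_J,\lambda_{J+1}$, or of $\lambda_1$ alone if $J=0$. Then $V=J$ on $E_J\setminus\{0\}$.

**(PB)** The $\omega$-limit set of a bounded solution of (1) is either a periodic orbit, or consists of entire orbits whose $\alpha$- and $\omega$-limit sets consist of equilibria.

Call a nonzero entire solution of (5) *pure of level $J$* if $V(y_t)\equiv J<\infty$. By (V2), its states are regular and adjacent components never vanish together. Since $\dot y^0=a_0y^0+b_0y^1$, all zeros of $y^0$ are then simple. Nonzero solutions through $E_J$ are pure.

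We also use standard theory of retarded equations [HV, HMO].

**(H1)** For a connection $x$ between hyperbolic critical elements and small $\varepsilon>0$, there are solutions $p^\pm$ on $\gamma^\pm$ with $x-p^\pm=O(e^{-\varepsilon|t|})$ as $t\to\pm\infty$. The tangent spaces to $W^u(\gamma^-)$ and $W^s_{\rm loc}(\gamma^+)$ along $x$ consist of the states of variational solutions that are $O(e^{\varepsilon|t|})$ at $-\infty$ and at $+\infty$, respectively.

**(H2)** A hyperbolic critical element $\gamma$ has arbitrarily small closed *isolating neighborhoods* $\mathcal N$. For every nonlinearity sufficiently near $F$, the entire orbits in $\mathcal N$ form one hyperbolic critical element, of the same type and index as $\gamma$.

The adjoint of (5) is
$$-\dot\psi^i=c_{i+1}\psi^{i+1}+a_i\psi^i+b_{i-1}\psi^{i-1},$$
where $c_{N+1}=0$ and $(b_{-1}\psi^{-1})(t):=b_N(t+1)\psi^N(t+1)$. The *reflection* $\tilde\psi^j(t):=\psi^{N-j}(-t)$ solves a system of the form (5) with the same $\delta$. Differentiation shows that

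$$\langle\psi,y\rangle_t=\sum_{i=0}^N\psi^i(t)y^i(t)+\int_{t-1}^t b_N(s+1)\psi^N(s+1)y^0(s)\,ds\tag{6}$$

is constant in $t$. If a forcing term $w$ is added to (5), the derivative of (6) is $\psi\cdot w$.

**(Ad)** For $T$-periodic coefficients with period map $M$, the reflected adjoint system has the same multipliers, with multiplicity. The functionals annihilating $\operatorname{Ran}(M-I)$ are the $\langle\psi,\cdot\rangle_0$ with $\psi$ a $T$-periodic adjoint solution [HV].

**(Fr)** Suppose (5) converges at $\pm\infty$ to hyperbolic autonomous systems of equal index. Let $\mathcal Ly$ be the left side of (5) minus the right side. Then $\mathcal L:C^1_b(\mathbb R)\to C_b(\mathbb R)$ is Fredholm of index zero. Its range is the annihilator of the bounded adjoint solutions, and these decay exponentially [L].

Statement (Fr) also holds for the separable spaces $C_0^1\to C_0$ of functions vanishing at infinity. Indeed, suppose $y$ is bounded and $\mathcal Ly\in C_0$. Every limit of translates of $y$ at $\pm\infty$ is a bounded entire solution of a hyperbolic autonomous system, hence zero. So $y\in C^1_0$.

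**(SS)** (Sard–Smale [S], parametric form.) Let $G(z,\mu)$ be a $C^1$ map from an open subset of a product of separable Banach spaces to a Banach space. Suppose that at every zero, $DG$ is onto and $D_zG$ is Fredholm of index zero. Then, for a residual set of $\mu$, $D_zG$ is invertible at every zero of $G(\cdot,\mu)$.

## 3. Growth rates control sign changes

**Lemma 1.** Suppose the coefficients of (5) differ by $o(1)$ from those of a $T$-periodic system (5), as $t\to+\infty$ in (a) and as $t\to-\infty$ in (b). Take $T\ge1$. Let $\alpha$ differ from all exponents $\chi_k$ of the periodic system, and put $m=\#\{k:\chi_k>\alpha\}$.

**(a)** For large $n$, the states at time $nT$ whose solutions are $O(e^{\alpha t})$ at $+\infty$ form a closed subspace of codimension $m$. Every nonzero solution with this bound has $V\ge m$ throughout its domain.

**(b)** The solutions that are $O(e^{\alpha t})$ at $-\infty$ form a space of dimension $m$. Every nonzero one has $V\le m$ throughout its domain.

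*Proof.* The states $v_n=y_{nT}$ satisfy $v_{n+1}=M_nv_n$, where $M_n$ converges in norm to the compact period map $M$. The dimension statements follow from roughness of exponential dichotomies [H, §7.6], applied to $e^{-\alpha T}M_n$.

Next we use a Perron-type argument, in the manner of Henry and of Chen–Chen–Hale. Let $P$ be the spectral projection for the exponents above $\alpha$, and let $Q=I-P$. Choose an equivalent norm with $\|v\|=\|Pv\|+\|Qv\|$ and
$$\|MPv\|\ge\Lambda_+\|Pv\|,\qquad\|MQv\|\le\Lambda_-\|Qv\|,\qquad0<\Lambda_-<e^{\alpha T}<\Lambda_+.$$
For a nonzero solution, put $r_n=\|Pv_n\|/\|Qv_n\|\in[0,\infty]$. With $\epsilon_n=\|M_n-M\|$,
$$r_{n+1}\ge\frac{\Lambda_+r_n-\epsilon_n(1+r_n)}{\Lambda_-+\epsilon_n(1+r_n)}.$$
Fix $1<\vartheta<\Lambda_+/\Lambda_-$. For any $0<\kappa<K$ and all large $|n|$, the inequality $r_n\ge\kappa$ implies $r_{n+1}\ge\vartheta\min(r_n,K)$. So, in the time direction considered, either $r_n\to0$ or $r_n\to\infty$.

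Call $\alpha$ *high* in the first case and *low* in the second. In these cases, respectively, $\limsup\|v_{n+1}\|/\|v_n\|\le\Lambda_-$ and $\liminf\|v_{n+1}\|/\|v_n\|\ge\Lambda_+$. Thus $y=O(e^{\alpha t})$ at $+\infty$ exactly when $\alpha$ is high, and at $-\infty$ exactly when $\alpha$ is low. Every number above $\chi_1$ is high.

Suppose $\alpha_1<\alpha_2$, with $\alpha_1$ low and $\alpha_2$ high. Then some exponent $\chi_k\in(\alpha_1,\alpha_2)$ has low numbers just below it and high numbers just above it. A subsequence of $v_n/\|v_n\|$ therefore converges to a nonzero $v$ in the finite-dimensional spectral subspace of exponent $\chi_k$. By (Fl),
$$k-1\le V(v)\le k.$$

In (b), $\alpha$ is low, so we obtain such a $v$ with $k\le m$. By the equation, $v_{n+1}/\|v_n\|\to Mv$ in $C^1$ along the subsequence. Since $Mv$ is regular, $V(v_{n+1})\le m$ for arbitrarily negative $n$. Now (V1) proves (b).

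In (a), $\alpha$ is high. If some smaller number is low, we obtain $v$ with $k\ge m+1$, and (V1) gives $V(y_t)\ge m$ for all $t$.

Otherwise $y$ decays faster than every exponential. Suppose $V(y_t)<m$ at some time. Then $V(y_t)$ is eventually constant, so $y_t$ is eventually regular. There are exponents below $\alpha$, so the codimension statement provides a solution $z$, defined for large $t$, that is $O(e^{\alpha t})$ but does not decay superexponentially. For a fixed large $t$ and small $s\neq0$, regularity gives $V(y_t+sz_t)<m$. This contradicts the previous paragraph applied to $y+sz$. ∎

The next argument is taken from [CZ].

**Lemma 2.** For a nonconstant periodic solution $x$ of (1), the only multiplier on the unit circle is $1$.

*Proof.* All multipliers of modulus one belong to the block $E_J$ containing $\dot x_0$. We may assume $\dim E_J=2$. Let $y,z$ be a basis of solutions through $E_J$. By purity, $D=y^0z^1-y^1z^0$ never vanishes. Hence $\det(M|_{E_J})=D(T)/D(0)>0$, and the second multiplier of the block is real and positive. ∎

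## 4. Proof of Theorem A

Write $\iota^\pm=\iota(\gamma^\pm)$ and $u^\pm=u(\gamma^\pm)$. With $p^\pm$ as in (H1), put $z^\pm=x-p^\pm$. Each $z^\pm$ is a nonzero solution of a system (5) that is asymptotic at $\pm\infty$ to the variational system of $p^\pm$. Lemma 1, with $\alpha=\varepsilon$ for $z^-$ and $\alpha=-\varepsilon$ for $z^+$, gives
$$V(z^-_t)\le\iota^-,\qquad V(z_t^+)\ge u^+\qquad(t\in\mathbb R).$$
If $p^+=p^-$, this proves (2).

Otherwise put $d=p^+-p^-=z^--z^+$, a nonzero solution of a system (5). Choose $t_n\to\infty$ tending to $0$ modulo the periods of both $p^\pm$. For each $t$,
$$z^-_{t+t_n}\to d_t,\qquad z^+_{t-t_n}\to-d_t\qquad\text{in }C^1.$$
The first limit gives $V(d_t)\le\iota^-$, so $d_t$ is regular for large $t$. For such $t$, the second limit gives $V(d_t)\ge u^+$. This proves (2) with $J=V(d_t)$.

All the inequalities in (2) are equalities exactly when the connection is exceptional. In that case the unstable tangent space has dimension $J$, the stable one has codimension $J$, and both contain $\dot x_t\ne0$. So the connection is not transverse.

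In every other case the rank drops, and some $m\in\{J-1,J+1\}$ satisfies $\iota^+\le m\le u^-$. Since $m\notin\mathbb J$, (Fl) provides numbers $\alpha^\pm$ in spectral gaps of $\gamma^\pm$, each with exactly $m$ exponents above it. Since $\iota^+\le m\le u^-$, we can take $\alpha^-\ge-\varepsilon$ and $\alpha^+\le\varepsilon$.

Apply Lemma 1 and (H1) to the variational equation along $x$. At arbitrarily large times:

* the unstable tangent space contains a subspace of dimension $m$ on which $V\le m$;
* the stable tangent space contains a subspace of codimension $m$ on which $V\ge m$.

As $V$ never equals $m$, these subspaces meet only at zero, so they span $X$.

Transversality passes to earlier times. Indeed, the linearized flow maps unstable tangent spaces onto each other, and the preimage of a stable tangent space is the earlier stable tangent space. ∎

## 5. Proof of Theorem B

We adapt the exit and rank argument of [CZ].

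**Lemma 3.** Let $F_n\to F$, and let $x^{(n)}$ be entire solutions in $A_R(F_n)$. Let $\mathcal N$ isolate a hyperbolic critical element $\gamma$ of $F$. Suppose $\operatorname{dist}(x^{(n)}_{s_n},\gamma)\to0$ and
$$\tau_n=\inf\{t>s_n:x^{(n)}_t\notin\mathcal N\}<\infty.$$
Then a subsequence of $x^{(n)}(\tau_n+\cdot)$ converges locally uniformly to a noncritical solution $\bar x$ in $A_R(F)$ that tends to $\gamma$ at $-\infty$.

*Proof.* Arzelà–Ascoli gives a limit $\bar x$ with $\bar x_0\in\partial\mathcal N$. If $\tau_n-s_n$ had a bounded subsequence, $\bar x$ would lie on $\gamma$, which is impossible. So $\bar x_t\in\mathcal N$ for all $t\le0$, and its $\alpha$-limit set is $\gamma$ by (H2). ∎

The conditions in Theorem B are necessary by Theorem A. Assume now that they hold. Then the rank drops along every connection in $A_R=A_R(F)$.

**Step 1: every $\omega$-limit set $K\subset A_R$ is a critical element.** Suppose $K$ is not a periodic orbit. Equilibria in $A_R$ are isolated, so by (PB) each orbit in $K$ converges to an equilibrium. Choose an equilibrium $e\in K$ of least rank. If $K\ne\{e\}$, apply Lemma 3 to the solution generating $K$, with $s_n\to\infty$. It gives a connection in $K$ from $e$ to an equilibrium of smaller rank, a contradiction.

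**Step 2: nonwandering points are critical.** Suppose $\varphi$ is nonwandering and not critical. Choose solutions in $A_R$ and times $t_n\to\infty$ with $x^{(n)}_0\to\varphi$ and $x^{(n)}_{t_n}\to\varphi$. Consider the critical elements $\gamma$ with
$$\liminf_n\ \min_{0\le s\le t_n}\operatorname{dist}(x^{(n)}_s,\gamma)=0.$$
This family contains $\omega(\varphi)$. Choose a member $\gamma$ of least rank, and an isolating neighborhood of it that excludes $\varphi$.

Lemma 3 and Step 1 give exit times $\tau_n\le t_n$ and a limiting connection from $\gamma$ to some $\gamma'$ of smaller rank. If $t_n-\tau_n$ is unbounded, then $\gamma'$ belongs to the family. If it is bounded, then $\varphi$ lies on the connection, so $\gamma'=\omega(\varphi)$ again belongs to the family. Both cases contradict minimality.

**Step 3: a trapping principle.** Let $F_n\to F$, and let $x^{(n)}$ be entire solutions in $A_R(F_n)$. Call a critical element $\gamma\subset A_R$ *visited* if $\operatorname{dist}(x^{(n)}_{s_n},\gamma)\to0$ along some subsequence, for some times $s_n$. Visited elements exist by compactness and Step 1.

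> If $\gamma$ is a visited element of least rank and $\mathcal N$ isolates it, then along any such subsequence, $x^{(n)}_t\in\mathcal N$ for all $t\ge s_n$ and all large $n$.

Otherwise Lemma 3 and Step 1 would produce a visited element of smaller rank.

**Step 4: finiteness.** If $A_R$ contained infinitely many critical elements, apply Step 3 to a sequence of distinct ones, with $F_n=F$. Infinitely many would lie in a single isolating neighborhood, contradicting (H2).

Every $\alpha$-limit set is connected, invariant and nonwandering, so it is now a single critical element. With Step 1 and Theorem A, this proves $F\in\mathcal M_R$.

**Step 5: openness.** Suppose $F_n\to F\in\mathcal M_R$ and $F_n\notin\mathcal M_R$. By Step 3 and (H2), all critical elements in $A_R(F_n)$ are hyperbolic for large $n$. By the criterion just proved, $A_R(F_n)$ then contains an exceptional connection $x^{(n)}$.

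Along a subsequence, its endpoints converge to equilibria $e^\pm$ of $F$. These have equal rank by (H2). Step 3 shows that a visited element of least rank must be $e^+$. Hence $e^-$ is also a visited element of least rank.

Choose $s_n$ so negative that $x^{(n)}_t$ is within $1/n$ of its initial equilibrium for all $t\le s_n$. By Step 3, for large $n$ the whole of $x^{(n)}$ lies in an isolating neighborhood of $e^-$. This contradicts (H2). ∎

## 6. One-variable perturbations detect every obstruction

**Proposition 4.** Let $x$ be a solution of (1) with $\sup|x^0|<R+1$, and let $\psi$ solve the adjoint variational equation along $x$. Assume one of the following:

* $x$ is nonconstant with minimal period $T$, $\psi$ is $T$-periodic, and $I=\mathbb R/T\mathbb Z$;
* $x$ is an exceptional connection, $\psi$ is bounded, and $I=\mathbb R$.

Suppose $\langle\psi,\dot x\rangle=0$ and
$$\int_I\Big[\psi^0(t)\,g(x^0(t))+\psi^N(t+1)\,h(x^0(t))\Big]dt=0\quad\text{for all }(g,h)\in\mathcal D.\tag{7}$$
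Then $\psi=0$.

*Proof.* Suppose $\psi\ne0$.

**Step 1: $\dot x$ and $\tilde\psi$ are pure of the same level $J$.** In the periodic case, both belong to the multiplier $1$, and by (Ad) their systems have the same multipliers. The claim follows from (Fl).

In the connection case, both are bounded solutions of systems whose limits at both ends are hyperbolic of index $J$. Lemma 1 with $\alpha=0$ gives $J\le V\le J$.

In particular, $x^0$ is a $C^2$ function whose critical points are nondegenerate, and $\psi^N$ has only simple zeros.

**Step 2: distinct critical points of $x^0$ in $I$ have distinct values. For a connection, these values also differ from $x^0(\pm\infty)$.**

For $s\ne0$ in $I$, the difference $x-x(\cdot+s)$ is pure. In the periodic case this follows from (Fl), since the difference is a nonzero periodic solution of a periodic system (5). In the connection case Lemma 1 applies as in Step 1, and the level is $J$. Two critical points with equal values would give a double zero of the zeroth component of such a difference, which is impossible.

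For a connection with endpoints $e^\pm$, the difference $z=x-e^\pm$ is the local $C^1$ limit of $x-x(\cdot+s)$ as $s\to\pm\infty$. Thus $V(z_t)\le J$ for all $t$. For large $t$ the state $z_t$ is regular, so $V(z_t)=J$. By monotonicity $z$ is pure, and so $z^0$ has no double zero.

**Step 3: testing at a turning point.** If $x^0$ has no critical point, it is a diffeomorphism of $\mathbb R$ onto an interval. Then (7) forces $\psi^N\equiv0$, contradicting Step 1.

So $x^0$ has critical points. Let $t_*$ be any of them, and put $\xi_*=x^0(t_*)$. By Step 2, the preimage of a small closed interval about $\xi_*$ is compact in $I$. Moreover, the other preimages of $\xi_*$ are finite in number and noncritical.

Choose a smooth bump function $\beta\ge0$ with $\beta(0)>0$. For every continuous $\phi$,
$$\lim_{\epsilon\downarrow0}\ \epsilon^{-1/2}\int_I\phi(t)\,\beta\Big(\frac{x^0(t)-\xi_*}{\epsilon}\Big)dt=\phi(t_*)\int_{\mathbb R}\beta\big(\tfrac12\ddot x^0(t_*)s^2\big)\,ds.$$
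To see this, substitute $t=t_*+\sqrt\epsilon\,s$ near $t_*$. Each noncritical preimage contributes only $O(\epsilon)$ to the integral over $I$.

The integral on the right is positive. Using these bumps as $h$ in (7) gives
$$\psi^N(t_*+1)=0\quad\text{at every zero }t_*\text{ of }\dot x^0.\tag{8}$$

**Step 4: the case $N\ge1$.** Using the same bumps as $g$ gives $\psi^0(t_*)=0$. Together with (8), this says
$$\tilde\psi^N(-t_*)=\tilde\psi^{N+1}(-t_*)=0,$$
contradicting the purity of $\tilde\psi$.

**Step 5: the case $N=0$, where $g$ is unavailable.** Put $y=\dot x$ and $\eta(t)=\psi(t+1)$. Both have only simple zeros, and by (8) every zero of $y$ is a zero of $\eta$. Fix a zero $t_*$ of $y$.

Since $V(y_{t_*})=J$, the function $y$ has at least $J-1$ zeros in $(t_*-1,t_*)$.

Since $\tilde\psi$ has level $J$, the function $\eta$ has at most $J$ sign changes on any interval of length one. Shifting $[t_*-1,t_*]$ slightly to the right shows that $\eta$ has at most $J$ zeros in $(t_*-1,t_*]$. One of these is $t_*$, so at most $J-1$ lie in the open interval.

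Therefore $y$ and $\eta$ have exactly the same zeros in $(t_*-1,t_*)$, all simple. Their product has one strict sign there, apart from finitely many points. As $y(t_*)=0$, formula (6) gives
$$\langle\psi,\dot x\rangle_{t_*}=\int_{t_*-1}^{t_*}b_0(s+1)\,\eta(s)\,y(s)\,ds\ne0.$$
This contradicts the hypothesis. ∎

## 7. Proof of Theorem C

Openness follows from Theorem B. For density, we verify the criterion of Theorem B on a residual subset of $\mathcal P$.

### Equilibria

Consider the map $(e,\mu)\mapsto F^\mu(e)\in\mathbb R^{N+1}$, where $e^{N+1}=e^0$ and $|e^0|<R+1$. The derivative of its first $N$ components with respect to $e^1,\dots,e^N$ is triangular with nonzero diagonal. Varying $h$ moves the last component alone. So the map is a submersion. By (SS), for a dense set of $\mu$, the equilibria in $[-R,R]^{N+1}$ are nondegenerate zeros, and hence finite in number.

Fix such a $\mu$. Choose $h_1$ with $h_1(e^0)=0$ and $h_1'(e^0)=1$ at each of these equilibria. For small $s$, the parameter $\mu+s(0,h_1)$ has the same equilibria in the box. At each one, expanding the characteristic determinant gives the equation
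$$\Pi(\lambda)e^\lambda=b_0\cdots b_{N-1}(b_N+s).$$
Here $\Pi$ is the characteristic polynomial of the undelayed tridiagonal part, which does not depend on $s$.

The analytic function $\omega\mapsto\operatorname{Im}\big(\Pi(\mathrm i\omega)e^{\mathrm i\omega}\big)$ is not identically zero, since otherwise $e^{2\lambda}$ would be rational. So only countably many $s$ allow a root on the imaginary axis.

Hence the set $\mathcal P_1$ of parameters for which all equilibria in $A_R$ are hyperbolic is dense. It is open by compactness and (H2).

### Periodic orbits

For $\sigma\in\mathbb Q$, let $\Sigma_\sigma=\{\varphi\in X:\varphi(0)=\sigma\}$. Define
$$G(\varphi,T,\mu)=\Phi^\mu_T(\varphi)-\varphi.$$
Its domain is the open subset of $\Sigma_\sigma\times(1,\infty)\times\mathcal P$ on which the solution exists up to time $T$, satisfies $|x^0|<R+1$ on $[-1,T]$, and has $\dot x^0(0+)\ne0$. The map is $C^1$ because $T>1$. Every periodic orbit in $A_R(F^\mu)$ gives a zero of one of these countably many maps, with $T$ a multiple of its minimal period $T_0$.

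At a zero, let $M=D\Phi_T^\mu(\varphi)$, a compact operator. The partial derivative in $(\varphi,T)$ is
$$(v,\tau)\mapsto(M-I)v+\tau\dot x_0,\qquad v\in\Sigma_0.$$
Since $X=\Sigma_0\oplus\mathbb R\dot x_0$ and $M\dot x_0=\dot x_0$, this operator is Fredholm of index zero, with range $\operatorname{Ran}(M-I)+\mathbb R\dot x_0$.

Suppose a functional annihilates the range of the full derivative $DG$. By (Ad), it is $\langle\psi,\cdot\rangle_0$ for a $T$-periodic adjoint solution $\psi$, and $\langle\psi,\dot x\rangle=0$.

Translation by $T_0$ has finite order on the finite-dimensional space of $T$-periodic adjoint solutions. By Lemma 2 and (Ad), its only eigenvalue is $1$, so it is the identity. Thus $\psi$ is $T_0$-periodic.

The derivative of the solution in a direction $(g,h)$ solves the variational equation with zero initial state, forced by the perturbation evaluated along $x$. By (6), the functional takes on this derivative the value $T/T_0$ times the integral in (7). So (7) holds, and Proposition 4 gives $\psi=0$. The range of $DG$ is closed, being an enlargement of a closed subspace of finite codimension. Hence $DG$ is onto.

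By (SS), for a residual set of $\mu$, every zero satisfies
$$\operatorname{Ran}(M-I)+\mathbb R\dot x_0=X.$$
Since $M-I$ has index zero, this forces $\ker(M-I)=\mathbb R\dot x_0$ and $\dot x_0\notin\operatorname{Ran}(M-I)$. So the multiplier $1$ is algebraically simple, and the orbit is hyperbolic by Lemma 2.

### Exceptional connections

Cover $\mathcal P_1$ by countably many open sets $\mathcal W$ with the following property. On $\mathcal W$, all equilibria in $A_R(F^\mu)$ lie on finitely many $C^1$ branches of hyperbolic equilibria, each of constant index.

Fix $\mathcal W$ and two branches $e^\pm(\mu)$, possibly equal, with the same index in $\mathbb J$. Choose a smooth $\theta$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. For $w\in C_0^1(\mathbb R,\mathbb R^{N+1})$, put
$$x=w+(1-\theta)e^-(\mu)+\theta e^+(\mu),\qquad G(w,\mu)=\dot x-F^\mu(x)\in C_0,$$
where $F^\mu(x)$ denotes the right side of (1). Restrict this $C^1$ map to the open set on which $x$ is nonconstant and $\sup|x^0|<R+1$. Its zeros are exceptional connections. At a zero, $D_wG=\mathcal L$ is Fredholm of index zero by (Fr).

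A functional annihilating the range of $DG$ is given by a bounded adjoint solution $\psi$, which decays exponentially. The constant $\langle\psi,\dot x\rangle$ is therefore zero.

The derivative of $G$ in a direction $H=(g,h)$ is $\mathcal L\zeta-H(x)$. Here $H(x)$ is the perturbation evaluated along $x$, and $\zeta\in C_b^1$ comes from the motion of the endpoints. Since $\int\psi\cdot\mathcal L\zeta=0$, identity (7) holds. Proposition 4 gives $\psi=0$, so $DG$ is onto.

By (SS), for a residual set of $\mu\in\mathcal W$, the operator $\mathcal L$ is invertible at every zero. But $0\ne\dot x\in\ker\mathcal L$ at any zero. So for these $\mu$ there are no zeros.

We have excluded only countably many meagre sets. Theorem B and Baire's theorem complete the proof. ∎

## 8. Proof of Corollary D

Smooth pairs are dense in $\mathcal D$, and $q$ is arbitrary. So Theorem C provides smooth perturbations into $\mathcal M_R$ that have fixed compact support and are arbitrarily small in any prescribed $C^q$ norm.

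**(a)** Adding $\epsilon\delta\arctan x^{N+1}$ to $F^N$, with $\epsilon>0$ small, ensures (3). Hence each $\mathcal M_R$ is open and dense in $\mathcal F\cap C^r$. This space is a $G_\delta$ subset of a Fréchet space, so it is Baire. By Theorem B the sets $\mathcal M_R$ decrease with $R$, so it suffices to intersect over integer $R$.

Both perturbations, when small, preserve (4) with a smaller $\kappa$. Under (4), every sup-norm ball of radius at least $R$ is positively invariant.

Now let a bounded entire solution have supremum $\rho$. Some limit of its translates attains $|x^i(0)|=\rho$, so $\dot x^i(0)=0$, and (4) forces $\rho<R$. Since $\Phi_t$ is compact for $t\ge1$, the global attractor exists and equals $A_R$. In this class, therefore, $\mathcal M_R$ is exactly the set of Morse–Smale systems.

**(b)** Here (3) holds automatically, and the perturbation only replaces $f$ by $f+h$. So each $\mathcal M_R$ is open and dense in either topology, and both spaces are Baire.

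In the two listed subclasses, the classical bounds for the global attractor are as follows.

* If $\nu>0$ and $f$ is bounded, then $|x|\le\sup|f|/\nu$.
* In the Wright case, with $f(\xi)=0$ and $K=\sup f$, we have $\xi+f(\xi+K)\le x\le\xi+K$. Indeed, a solution either converges to $\xi$ or oscillates about it, and each extremum occurs one time unit after a visit to $\xi$.

Both subclasses are Whitney open, and the bounds are locally uniform in $f$. Locally, then, one value of $R$ bounds all the attractors, and the claim follows from Theorems B and C. ∎
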